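# Two Noisy Histograms Are Tractable and Three Are Not: The Complexity of Bayesian Inference from Privatized Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst who receives differentially private counts must sum over all confidential databases to evaluate the likelihood. This sum is routinely called intractable, yet it has also been suggested that privacy noise makes it easy to handle by Monte Carlo. We show that the answer depends on how many histograms are released. For three noisy histograms, inference is hard on typical data, at every fixed privacy level and for all the standard noise distributions. We construct two-point models in which the posterior identifies the true parameter, while under the learning with errors assumption no polynomial-time procedure does better than a coin flip. For two noisy histograms, we give polynomial-time algorithms that approximate the likelihood and sample the confidential data, for every model and every observed output. With Gaussian noise, each of the two histograms may be replaced by a hierarchy of counts.

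## 1. Introduction

Statistical agencies increasingly publish counts to which noise has been added for differential privacy (DP). The noise distribution is public, so a user can in principle write down the exact posterior. The obstacle is computational, because the confidential records must be integrated out.

Awan, Chen and Molinari (2026) observe that existing methods either require restrictive models or fail to scale to Census products. They study a fast approximation, PUMBA, whose justification is asymptotic and holds the number of released statistics fixed. The question behind this line of work is whether some efficient method recovers the posterior in general, however many counts are released.

There is a reason to hope so. Under DP, no single record has much effect on the likelihood of the output. Ju, Awan, Gong and Rao (2022) suggest on these grounds that a sampler which updates one record at a time should mix well.

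**Our Contributions:** We answer the question negatively, and we find the number of histograms at which the difficulty begins.

1. *Three histograms are hard* (Theorem 1). The records are i.i.d. from one of two explicitly listed distributions, and their three one-way histograms are released with standard noise. The release determines which distribution was used. Under a standard cryptographic assumption, no efficient procedure can extract this information. The result concerns data drawn from the model, and it holds however strong the fixed privacy guarantee is.
2. *Two histograms are tractable* (Theorems 2 and 3). For Gaussian noise, we reduce inference from two hierarchies of counts to the permanent of a nonnegative matrix. For Laplace and similar noise, we prove polynomial mixing of a Gibbs sampler whenever each record enters at most two counts.

To our knowledge, Theorem 1 is the first gap between statistical and computational limits proved for the analyst of an unmodified additive-noise release. It applies to every polynomial-time method, including MCMC, variational methods and large-sample approximations.

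**Organization:** Section 2 recalls the privacy mechanisms. Section 3 defines the computational tasks and states the theorems with proof sketches. Section 4 discusses their limitations. Complete proofs are in Appendix A.

**Related Work:** Williams and McSherry (2010) formulated the marginal likelihood of a private release. Ju et al. (2022) proved ergodicity and acceptance-rate bounds for data augmentation, but no polynomial mixing bound. Xiong and Ju (2025) obtained explicit rates for two records. Bernstein and Sheldon (2018) and Awan et al. (2026) instead use large-sample approximations.

Problems involving exact margins of three-way tables are NP-hard (Irving and Jerrum, 1994; De Loera and Onn, 2006), as is exact inference from aggregated graphical models (Sheldon et al., 2013). These are worst-case results, and they do not show that hardness survives random sampling and privacy noise. The lower bounds of Ullman and Vadhan (2011) and Chen, Ding, Majid and McKelvie (2026) concern the curator, who holds the data.

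Our proofs borrow several ideas. The reduction in Theorem 1 follows the security argument for Regev's (2009) cryptosystem. Its gadget was suggested by the rigidity of integer-valued fields on well-connected graphs (Göpfert and Mack, 1982; Peled, Samotij and Yehudayoff, 2013). Real-rooted encodings of degree weights, used in Theorem 2, appear in Wagner (2009). Theorem 3 uses the coupling of Chen and Gu (2024), developed there for graphs of bounded degree. We turn it into a variance inequality in the spirit of the transport flows of Chen, Feng, Ju, Miao, Yin and Zhang (2025).

## 2. Background on Differential Privacy

Let $x=(x_1,\dots,x_n)$ be a database with records in a finite set $\mathcal X$ of *cells*. Given sets $H_1,\dots,H_k\subseteq\mathcal X$, the curator releases

$$s_v=T_v(x)+\xi_v,\qquad T_v(x)=\#\{i:x_i\in H_v\},\qquad v=1,\dots,k.$$

The $\xi_v$ are i.i.d. with known density or mass function $m$. A *histogram* is a family of sets that partitions $\mathcal X$. A *hierarchy* is a family in which any two sets are nested or disjoint.

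Suppose that $h$ histograms are released. Replacing one record changes at most $2h$ counts, each by one. Laplace noise of scale $2h/\epsilon$ therefore gives $\epsilon$-DP (Dwork et al., 2006). Gaussian noise of variance $2h/\epsilon^2$ gives $\epsilon$-Gaussian DP (Dong, Roth and Su, 2022). In both cases, a fixed privacy level corresponds to a noise variance that does not depend on $n$ or $k$.

## 3. The Complexity of Bayesian Analysis on Privatized Counts

### 3.1 Bayesian Inference and Problem Setup

Given $\theta$, the records are i.i.d. from a distribution $p_\theta$, supplied as a list of cell probabilities. The likelihood and the conditional law of the database are

$$L(\theta)=\sum_x\prod_{i}p_\theta(x_i)\prod_v m\big(s_v-T_v(x)\big),\qquad \pi(x\mid\theta,s)\propto\prod_{i}p_\theta(x_i)\prod_v m\big(s_v-T_v(x)\big).$$

We consider two tasks, for given $\theta$, $s$ and $\delta\in(0,1)$.

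- **Imputation:** sample within total variation distance $\delta$ of $\pi(x\mid\theta,s)$.
- **Likelihood:** estimate $L(\theta)$ within a factor $1\pm\delta$, with probability at least $1-\delta$.

Imputation is the difficult step of data augmentation. Solving both tasks gives samples from $\pi(\theta,x\mid s)$ for any prior on a list of parameter values, in time polynomial in the length of the list. Real numbers are handled to polynomially many bits throughout. We label assumptions on the mechanism by M and the computational assumption by C.

### 3.2 Hardness for Three Histograms

**Assumption M1.** The noise can be sampled in polynomial time. Its characteristic function is real and satisfies $\mathbb E e^{it\xi}\ge e^{-\sigma^2t^2/2}$ for all $t$.

This implies that $\xi$ is symmetric with variance at most $\sigma^2$. Gaussian noise satisfies M1. So do Laplace and two-sided geometric noise of variance $\sigma^2$, whose characteristic functions are $(1+\sigma^2t^2/2)^{-1}$ and $(1+\sigma^2(1-\cos t))^{-1}$. The discrete Gaussian satisfies it by Poisson summation.

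For an integer $r$, let $d=r^2$ and let $q$ be a prime in $[r^8,2r^8]$. Let $A\in\mathbb Z_q^{d\times r}$, $c\in\mathbb Z_q^r$ and $u\in\mathbb Z_q^d$ be independent and uniform. Let $\eta\in\mathbb Z^d$ have independent coordinates obtained by rounding $N(0,r^2)$.

**Assumption C1 (learning with errors).** For every randomized polynomial-time algorithm, the acceptance probabilities on $(A,u)$ and on $(A,Ac+\eta \bmod q)$ differ by $o(1)$ as $r\to\infty$.

Regev (2009) derived this from the worst-case quantum hardness of approximating shortest lattice vectors within polynomial factors.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. For each large $r$, one can generate in polynomial time a random pair of distributions $(p_0,p_1)$ for records with three categorical attributes, together with a sample size $n=\mathrm{poly}(r)$. Draw $\theta$ uniformly from $\{0,1\}$ and draw $n$ records from $p_\theta$. Release the three one-way histograms with noise satisfying M1, where $\sigma^2\le c_0\log n$. Then the following hold as $r\to\infty$, with probabilities taken over the model, the data and the noise.*

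1. *The posterior probability of the true $\theta$ tends to one in probability.*
2. *Under C1, every randomized polynomial-time algorithm that is given the model and $s$ outputs $\theta$ with probability at most $1/2+o(1)$.*
3. *Under C1, when the data come from $p_0$, the output of every randomized polynomial-time algorithm has expected total variation distance $1-o(1)$ from $\pi(x\mid\theta=0,s)$.*

*Proof Sketch.* Take cells to be the vertices of a bipartite expander of maximum degree three, and counts to be its edges. An edge coloring splits these counts into three histograms. Each count is too noisy to reveal an individual. Together, however, they reveal a signed average of the cell sizes modulo one, because cell sizes are integers. A further count that contains $Q$ of the cells is then informative modulo $Q$, with error much smaller than $Q$. We use this to make the release encode $\theta u$ modulo the lattice generated by $A$ and $q$. If $u$ is uniform, the release determines $\theta$. If $u=Ac+\eta$, it is almost independent of $\theta$. An efficient analyst would therefore distinguish the two cases. ∎

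**Remark 1.** Parts 1 and 2 also rule out approximating the likelihood within any constant factor. Part 3 shows that, under C1, no efficiently implementable imputation chain mixes in polynomial time on these models, even when $\theta$ is known. With access to the confidential records, $\theta$ is easy to identify.

### 3.3 Two Hierarchies with Gaussian Noise

**Assumption M2.** The released sets form the union of two hierarchies, and $m(z)\propto e^{-z^2/(2\sigma^2)}$ on $\mathbb R$ or on $\mathbb Z$.

Two histograms satisfy this. So do counts by age together with counts by sex, each reported at every level of a nested geography.

**Theorem 2.** *Under M2, for every $p_\theta$ and every $s$, both tasks can be solved in time polynomial in the input length, $n$, $1/\sigma$, $\max_v|s_v|$ and $1/\delta$.*

*Proof Sketch.* A record is a path that descends one hierarchy and ascends the other. A theorem of Laguerre lets us replace the Gaussian weight of each count by a set of weighted slots, each usable by one record. The likelihood becomes a weighted count of disjoint paths, which is a permanent. ∎

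### 3.4 Two Counts per Record with Laplace-Type Noise

**Assumption M3.** Each cell lies in at most two released sets. The function $m$ is positive, log-concave and efficiently computable, and $\Gamma^{-1}\le m(z+1)/m(z)\le\Gamma$ for all $z$.

For two histograms under $\epsilon$-DP, Laplace and geometric noise satisfy M3 with $\Gamma=e^{\epsilon/4}$.

**Theorem 3.** *Under M3, for every $p_\theta$ and every $s$, both tasks can be solved in time polynomial in the input length, $n$, $\Gamma$ and $1/\delta$.*

*Proof Sketch.* Counts are vertices of a multigraph, and records are edges. Compare two conditional distributions that differ by one unit at one vertex. Log-concavity lets us reveal edges so that this discrepancy moves but never branches. The bound $\Gamma$ controls the density of the intermediate configurations. This gives a Poincaré inequality, which also shows that the sample size can be fixed by rejection. ∎

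### 3.5 Sampling Algorithm

Add dummy vertices with weight $f_v\equiv1$, so that each cell has exactly two distinct endpoints. At the other vertices put $f_v(j)=m(s_v-j)$. Replace each cell $a$ with $p_\theta(a)>0$ by $K=\lceil n^2/\delta\rceil$ parallel edges of activity $\lambda_e=\lambda p_\theta(a)/K$. Let $E$ be the edge set, let $M=|E|$, and define

$$\pi_\lambda(\omega)\propto\prod_{e}\lambda_e^{\omega_e}\prod_v f_v\big(\deg_v\omega\big),\qquad \omega\in\{0,1\}^E. \tag{1}$$

> **Algorithm 1** (imputation under M3)
>
> 1. Draw $\lambda$ uniformly from a geometric grid of ratio $1+1/M$ that covers $[1/(2\Gamma^2),\,2\Gamma^2|\mathcal X|K^2]$.
> 2. Draw the $\omega_e$ independently with odds $\lambda_e$. Run the random-scan Gibbs sampler for (1) for polynomially many steps.
> 3. If $\omega$ has exactly $n$ edges, return their cells in random order. Otherwise restart.

**Remark 2.** Distribution (1) is also the posterior of a network with independent edges, given its noisy degree sequence, as in Karwa and Slavković (2016). Lemma 4 bounds the relaxation time of the single-edge Gibbs sampler there by $40\Gamma^{14}M^3$, for all edge probabilities and degrees.

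## 4. Discussion

A general efficient method exists for two noisy histograms. Under C1, none exists for three. A guarantee for richer releases must therefore use further structure, such as a fixed number of statistics, a restricted model or a noise variance that grows with $n$.

The results have limits. The hard models are artificial and the sample sizes are enormous, so Theorem 1 does not say that any particular Census table is difficult. It also leaves room for efficient procedures that are valid but less informative than the posterior. On the positive side, the polynomials have high degree, and we do not integrate over a high-dimensional $\theta$. We do not know whether Theorem 2 extends to Laplace noise.

## Appendix A. Proofs and Technical Details

### A.1 Proof of Theorem 1

Write $\|z\|$ for the distance from a real number $z$ to the nearest integer. The letter $C$ denotes absolute constants.

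**Lemma 1.** *For each $Q\ge2$, one can construct in polynomial time a bipartite multigraph $G$, with sides marked by $\chi_v=\pm1$, such that:*

- *$G$ has $6Q$ vertices and $7Q$ edges, and its edges are properly colored by $\{1,2,3\}$;*
- *there are $Q$ vertices, called ports, with $\chi_v=1$ and no edge of color 3;*
- *the Laplacian $\Delta$ of $G$ has spectral gap at least $\gamma=1/160$.*

*Proof.* There is a 3-regular bipartite multigraph on $2Q$ vertices with Laplacian gap at least $3-2\sqrt2$ (Marcus, Spielman and Srivastava, 2018), and it can be found in polynomial time (Cohen, 2016). Split it into three perfect matchings. Replace each edge of color 3 by a path with colors $3,1,2,1,3$. The two middle vertices of each path have no edge of color 3, and one of them has sign $+1$. This one is the port.

Let $\mathcal E(f)$ be the sum of squared differences of $f$ over the edges of $G$, and let $\bar f$ be the mean of $f$ over the old vertices. By Cauchy–Schwarz along the paths,

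$$\sum_{\rm old}(f-\bar f)^2\le \frac{5}{3-2\sqrt2}\,\mathcal E(f)\le30\,\mathcal E(f).$$

Compare each new vertex with the nearer end of its path. This gives $\sum_{\rm new}(f-\bar f)^2\le4\sum_{\rm old}(f-\bar f)^2+6\mathcal E(f)$. The total is at most $156\,\mathcal E(f)$. ∎

**Lemma 2.** *Let $y$ be an integer vector on the vertices of $G$, and put $\bar y=(6Q)^{-1}\sum_v\chi_vy_v$. Observe $s_e=y_v+y_w+\xi_e$ for each edge $e=vw$, with noise satisfying M1. From these observations one can compute $\hat y$ and $\phi$ in polynomial time such that, for every set $S$ of ports,*

$$\mathbb E\Big|\sum_{v\in S}(y_v-\hat y_v-\bar y)\Big|\le C\sigma\sqrt Q,\qquad \mathbb E\|\bar y-\phi\|\le\frac{C\sigma e^{C\sigma^2}\log Q}{\sqrt Q}.$$

*Proof.* Let $D$ be the incidence matrix, with edges oriented from the positive side. Then $s=D(\chi y)+\xi$ and $D^\top D=\Delta$. Put $W=\Delta^+D^\top$, where $\Delta^+$ is the pseudoinverse, and set $\hat y=Ws$. Then

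$$\hat y_v=\chi_vy_v-\bar y+\zeta_v,\qquad \zeta=W\xi,\qquad WW^\top=\Delta^+\preceq\gamma^{-1}I.$$

The first bound follows.

Since the $y_v$ are integers,

$$F:=\frac1{6Q}\sum_ve^{-2\pi i\hat y_v}=e^{2\pi i\bar y}F_0,\qquad F_0=\frac1{6Q}\sum_ve^{-2\pi i\zeta_v}.$$

By M1 and $\sum_eW_{ve}^2\le1/\gamma$, the mean $\kappa=\mathbb EF_0$ is real and at least $e^{-2\pi^2\sigma^2/\gamma}$.

The column of $W$ for the edge $vw$ is $\pm\int_0^\infty e^{-t\Delta}(\mathbf 1_v-\mathbf 1_w)\,dt$. The heat semigroup contracts $\ell_1$ and has gap $\gamma$. So this column has $\ell_1$ norm at most

$$\int_0^\infty\min\{2,\sqrt{12Q}\,e^{-\gamma t}\}\,dt\le C\log Q.$$

Thus $F_0$ is $(C\log Q/Q)$-Lipschitz in each $\xi_e$. The Efron–Stein inequality gives $\mathbb E|F_0-\kappa|^2\le C\sigma^2\log^2Q/Q$. Take $\phi=(\arg F)/(2\pi)$, and use $|\arg F_0|\le\pi|F_0-\kappa|/\kappa$. ∎

**Step 1: the model.** Draw $A$ and $u$ uniformly, and represent their entries in $\{0,\dots,q-1\}$. Put

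$$Q=q^2,\qquad n=Q^8,\qquad V=Q^2/r^8.$$

Take $r+d$ disjoint copies $G_1,\dots,G_{r+d}$ of $G$. For $a=1,\dots,d$, choose disjoint sets of ports $S_a$ as follows. The set $S_a$ contains $A_{aj}$ ports of $G_j$ for each $j\le r$, and all $Q$ ports of $G_{r+a}$. This is possible because $dq\le Q$.

The cells are the vertices of these graphs, special cells $*_1,\dots,*_d$, and one default cell. Their three attributes are defined as follows.

- Attribute $h$ of a vertex is its edge of color $h$, if it has one.
- Attribute 3 of $*_a$, and of each port in $S_a$, is a new category $a$.
- Every remaining attribute takes the value "other".

Distinct cells have distinct attribute triples. Set

$$np_\theta(v)=Q^6\ \text{ for each vertex }v,\qquad np_\theta(*_a)=V+\theta qu_a,$$

and give the remaining mass to the default cell. The non-default mass is $O(r^2/Q)=o(1)$. The description of the model includes $A$, $u$ and the graphs.

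Let $y$ be the vector of cell sizes. The histograms consist of the edge counts $y_v+y_w$, the counts $T_a=\sum_{v\in S_a}y_v+y_{*_a}$, and three "other" counts. Each "other" count equals $n$ minus the remaining counts of its histogram.

**Step 2: the release determines $\theta$.** Apply Lemma 2 to each $G_j$, obtaining $\hat y$, $\bar y_j$ and $\phi_j$. Since $\sigma^2\le8c_0\log Q$, we can choose $c_0$ so that $\mathbb E\|\bar y_j-\phi_j\|\le Q^{-1/4}\le r^{-4}$ for large $r$. Define the efficiently computable statistics

$$R_a=\frac1Q\Big(s_a-\sum_{v\in S_a}\hat y_v-V\Big)-\phi_{r+a}.$$

By Lemma 2, $\sum_{v\in S_a}(y_v-\hat y_v)$ equals $\sum_{j\le r}A_{aj}\bar y_j+Q\bar y_{r+a}$, up to an error of mean absolute value $O(r\sigma\sqrt Q)$. Also $y_{*_a}$ has mean $V+\theta qu_a$ and standard deviation at most $\sqrt{V+Q}\le2Q/r^4$. Summing over the $d=r^2$ categories gives

$$\mathbb E\sum_{a=1}^d\Big\|R_a-\frac1Q\sum_{j\le r}A_{aj}\bar y_j-\frac{\theta u_a}q\Big\|=O(r^{-2}). \tag{2}$$

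There are $2^d$ subsets of rows of $A$, and their sums take at most $(dq)^r<2^d$ values. Hence there is a nonzero $w\in\{-1,0,1\}^d$, depending only on $A$, with $w^\top A=0$ over the integers. By (2),

$$\|w^\top R-\theta\, w^\top u/q\|=O_p(r^{-2}).$$

Since $w^\top u$ is uniform modulo $q$, we have $\|w^\top u/q\|\ge1/r$ with probability $1-O(1/r)$. The rule that outputs 1 when $\|w^\top R\|>1/(2r)$ is therefore correct with probability tending to one.

The Bayes error thus tends to zero. The expected posterior probability of the wrong value is at most twice the Bayes error, which proves part 1.

**Step 3: a pseudorandom $u$ hides $\theta$.** Now build the same model from $u=Ac+\eta-qb$. Here the entries of $c$ lie in $\{0,\dots,q-1\}$, and $b\in\mathbb Z^d$ reduces $u$ to the same range. Note that $\mathbb E|b_a|\le Q$. We show that the laws of $s$ under $\theta=0$ and $\theta=1$ have expected total variation distance $o(1)$.

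We have $\mathrm{TV}(\mathrm{Bin}(n,p),\mathrm{Poi}(np))\le p$ (Barbour and Hall, 1984). Given their total, the non-default cell sizes are multinomial under both laws. At a cost of $o(1)$, we may therefore take these sizes to be independent Poisson variables. Write $y$ for them under $\theta=0$. Under $\theta=1$ they have the law of $y+N$, where $N$ is supported on the special cells and the $N_{*_a}\sim\mathrm{Poi}(qu_a)$ are independent of each other and of $y$.

Define an integer vector $z$ by

$$z_v=qc_j\chi_v\ \text{ on }G_j\ (j\le r),\qquad z_v=-b_a\chi_v\ \text{ on }G_{r+a},\qquad z_{*_a}=q\eta_a+N_{*_a}-qu_a.$$

It contributes zero to every edge count. Its contribution to $T_a$ is

$$q(Ac)_a-q^2b_a+q\eta_a+N_{*_a}-qu_a=N_{*_a}.$$

So $y+z$ and $y+N$ produce the same histograms, including the "other" counts.

Given $(A,c,\eta)$, the vector $z$ is independent of $y$. By unimodality, shifting a $\mathrm{Poi}(\mu)$ variable by one changes its law in total variation by its largest point mass, which is at most $\mu^{-1/2}$. Also $\mathbb E|z_{*_a}|\le Cqr$. Therefore

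$$\mathbb E\,\mathrm{TV}(y+z,y)\le\frac{6Q(r+d)\,Q}{Q^3}+\frac{Cdqr}{\sqrt V}=O\Big(\frac{r^2}Q+\frac{r^7}q\Big)=o(1).$$

Adding the noise cannot increase this distance.

**Step 4: conclusion.** Suppose that an efficient algorithm violates part 2. Given $(A,u)$, build the model, draw $\theta$, simulate the release, and accept if the algorithm returns $\theta$. For uniform $u$, the acceptance probability exceeds $1/2$ by a constant for infinitely many $r$. For $u=Ac+\eta\bmod q$, it is at most $1/2+o(1)$ by Step 3. This contradicts C1.

For part 3, call a database *certifying* if its cell sizes satisfy

$$\sum_a\Big\|R_a-Q^{-1}\sum_{j\le r}A_{aj}\bar y_j\Big\|\le\frac1{4r}.$$

This can be checked efficiently. When $\theta=0$, the true database is certifying with probability $1-o(1)$ by (2). The same then holds for an exact posterior draw.

If any database is certifying, then $\|w^\top R\|\le1/(4r)$. When $\theta=1$, this has probability $o(1)$ by Step 2.

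Suppose that a sampler has expected error at most $1-\beta$, for a constant $\beta>0$ and infinitely many $r$. Run it, and guess $\theta=0$ exactly when its output is certifying. The guess is correct with probability at least $1/2+\beta/2-o(1)$, contradicting part 2. ∎

### A.2 Proof of Theorem 2

We use two published results.

- **Laguerre's theorem** (see Craven and Csordas, 2004). If the real polynomial $\sum_ja_jz^j$ has only real zeros and $0<\rho\le1$, then so does $\sum_ja_j\rho^{j^2}z^j$.
- **Jerrum, Sinclair and Vigoda (2004).** The permanent of a nonnegative matrix has a fully polynomial randomized approximation scheme. By self-reducibility (Jerrum, Valiant and Vazirani, 1986), a perfect matching of a weighted bipartite graph can also be sampled, in polynomial time, with probability approximately proportional to its weight.

Form an acyclic directed graph as follows. From a source, descend the inclusion forest of the first hierarchy to the cells. From the cells, ascend the forest of the second hierarchy to a sink. Each cell lies on exactly one source-to-sink path, and this path visits exactly the released sets that contain the cell.

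Give the node of $H_v$ the weight function $g(j)=m(s_v-j)/m(s_v)=e^{js_v/\sigma^2}e^{-j^2/(2\sigma^2)}$. Give a cell $a$ with $p_\theta(a)>0$ the function $g(j)=p_\theta(a)^j$, and delete the other cells. Let $K=\lceil(k+|\mathcal X|)n^2/\delta\rceil$. By Laguerre's theorem, at every internal node we can write

$$\sum_{j=0}^K\binom KjK^{-j}g(j)z^j=\prod_{l=1}^K(1+w_lz),\qquad w_l>0.$$

Replace the node by $K$ slots with weights $w_l$. The total weight of all ways to assign $j$ labeled records to distinct slots is $j!$ times the coefficient of $z^j$, namely

$$g(j)\prod_{l<j}(1-l/K).$$

Replace the source and the sink by $n$ slots of weight one each. Replace each arc by all arcs between the corresponding slots.

Consider systems of $n$ vertex-disjoint paths from the source slots to the sink slots, weighted by the product of the slots used. Such a system defines a database, in which $x_i$ is the cell visited by the path from source slot $i$. The systems that define a given $x$ have total weight

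$$n!\,\prod_ip_\theta(x_i)\prod_v\frac{m(s_v-T_v(x))}{m(s_v)}\;\cdot\;\tau(x),\qquad 1-\delta\le\tau(x)\le1.$$

To obtain a permanent, make an outgoing copy of each non-sink slot and an incoming copy of each non-source slot. Join copies along arcs, using the weight of the slot entered. Also join the two copies of each internal slot with weight one, to represent an unused slot. The directed graph is acyclic, so perfect matchings correspond bijectively to path systems, with the same weights. The second cited result now solves both tasks.

Finally, the weights need only polynomial precision. Replace $e^{-1/(2\sigma^2)}$ by a rational $\rho\in(0,1]$ with relative error at most $\delta/(kn^2)$. The rational polynomial $\sum_j\binom Kj\rho^{j^2}z^j$ is still real-rooted. Its zeros, and hence the $w_l$, can be computed to relative error $\delta/(kn)$ in polynomial time. Every path system then changes in weight by a factor $1+O(\delta)$. Rescaling $\delta$ completes the proof. ∎

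### A.3 Proof of Theorem 3

Call a distribution of the form (1) *admissible* if all $\lambda_e>0$ and each $f_v$ is positive and log-concave, with successive ratios in $[\Gamma^{-1},\Gamma]$. Let $\pi^v$ denote $\pi$ with $f_v$ replaced by $f_v(\cdot+1)$. We call this a *shift* at $v$.

For a chosen edge $e=vw$, let $\pi_i$ be the law of the other edges given $\omega_e=i$. Let $h_i$ be the corresponding restriction of a function $h$, and put $\nabla_eh=h_1-h_0$. Write $\pi h$ for expectation, and set $c_e=\min\{\lambda_e,1/\lambda_e\}$. The following facts are immediate from (1).

- **(F1)** Shifting and conditioning commute and preserve admissibility. Moreover, $\pi_1=(\pi_0)^{vw}$.
- **(F2)** The densities of $\pi$ and $\pi^v$ are within a factor $\Gamma^2$ of each other.
- **(F3)** Given the other edges, the odds of $\omega_e=1$ are within a factor $\Gamma^2$ of $\lambda_e$. Hence $\pi(\omega_e=1)\le\Gamma^2\lambda_e$ and $\pi(\omega_e=0)\le\Gamma^2/\lambda_e$. The conditional variance of $\omega_e$ is at least $c_e/(4\Gamma^2)$.

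**Lemma 3.** *Let $\pi$ be admissible, and let $\{\alpha,\beta\}=\{\pi,\pi^v\}$ in either order. Then, for every $h$,*

$$|\alpha h-\beta h|\le\Gamma^4\sum_ec_e\,\beta|\nabla_eh|.$$

*Proof.* We use induction on the number of edges. If $v$ has no edge, then $\alpha=\beta$.

Otherwise, log-concavity makes the density $d\pi^v/d\pi$ a nonincreasing function of $\deg_v\omega$. The mean degree of $v$ is thus no larger under $\pi^v$ than under $\pi$. So some edge $e=vw$ satisfies $\pi^v(\omega_e=1)\le\pi(\omega_e=1)$.

Couple the two laws of $\omega_e$ monotonically. Let $a_{ij}$ be the probability of value $i$ under $\alpha$ and value $j$ under $\beta$. The only possible disagreement has value 1 under $\pi$ and value 0 under $\pi^v$. By (F3), its probability is at most $\Gamma^2c_e$.

If $i=j$, then $\alpha_i$ and $\beta_j$ differ by a shift at $v$. At the disagreement, they are $(\pi_0)^{vw}$ and $(\pi_0)^v$ in some order, so they differ by a shift at $w$. The induction hypothesis therefore applies to every term of the first sum in

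$$\alpha h-\beta h=\sum_{i,j}a_{ij}\,(\alpha_ih_j-\beta_jh_j)+\sum_{i\ne j}a_{ij}\,\alpha_i(h_i-h_j).$$

Since $\sum_ia_{ij}=\beta(\omega_e=j)$, the first sum is at most $\Gamma^4\sum_{e'\ne e}c_{e'}\,\beta|\nabla_{e'}h|$ in absolute value.

At the disagreement, $\alpha_i$ is one shift away from each of $\beta_0$ and $\beta_1$. By (F2), it is at most $\Gamma^2$ times the marginal of $\beta$ on the remaining edges. The second sum is therefore at most $\Gamma^4c_e\,\beta|\nabla_eh|$ in absolute value. ∎

**Lemma 4.** *Let $\pi$ be admissible with $M$ edges, and let $\mathrm{Var}_e$ denote variance given all edges other than $e$. Then*

$$\mathrm{Var}_\pi h\le40\,\Gamma^{14}M^2\sum_e\pi[\mathrm{Var}_eh].$$

*In particular, the random-scan Gibbs sampler has spectral gap at least $1/(40\Gamma^{14}M^3)$.*

*Proof.* Reveal the edges in a fixed order. Just before $e=vw$ is revealed, let $\nu$ be the conditional law of the remaining edges, and put $b=\nu(\omega_e=1)$. The martingale decomposition of variance gives

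$$\mathrm{Var}_\pi h=\sum_e\mathbb E\big[b(1-b)(\nu_1h_1-\nu_0h_0)^2\big].$$

Pass from $\nu_1=(\nu_0)^{vw}$ to $\nu_0$ through $(\nu_0)^v$. Two applications of Lemma 3, together with (F2), give

$$|\nu_1h_1-\nu_0h_0|\le\nu_1|\nabla_eh|+2\Gamma^6\sum_{e'}c_{e'}\,\nu_0|\nabla_{e'}h_0|,$$

where the sum runs over the later edges.

We have $b(1-b)\le\Gamma^2c_e$ and $\nu_1\le\Gamma^4\nu_0$. Also $(1-b)\nu_0(\psi_0)\le\nu\psi$ for every $\psi\ge0$. Cauchy–Schwarz and $\sum_{e'}c_{e'}\le M$ now yield

$$b(1-b)(\nu_1h_1-\nu_0h_0)^2\le2\Gamma^6c_e\,\nu[(\nabla_eh)^2]+8\Gamma^{12}M\sum_{e'}c_{e'}\,\nu[(\nabla_{e'}h)^2].$$

Averaging and summing over $e$ gives $\mathrm{Var}_\pi h\le10\Gamma^{12}M^2\sum_ec_e\,\pi[(\nabla_eh)^2]$. By (F3), $c_e(\nabla_eh)^2\le4\Gamma^2\,\mathrm{Var}_eh$. ∎

**Imputation.** Let $N$ be the number of selected edges. Under $\pi_\lambda$ conditioned on $N=n$, the cell sizes $y$ have probability proportional to

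$$\prod_a\frac{p_\theta(a)^{y_a}}{y_a!}\prod_vm(s_v-T_v)\;\cdot\;\prod_a\prod_{l<y_a}(1-l/K).$$

The last factor lies in $[1-\delta,1]$. So, for every $\lambda$, this law is within $O(\delta)$ of the posterior law of the cell sizes. It remains to bound the acceptance probability in Algorithm 1.

At $\lambda=1/(2\Gamma^2)$, (F3) gives $\mathbb EN\le1/2$, so $\pi_\lambda(N\ge n)\le1/2$. At $\lambda=2\Gamma^2|\mathcal X|K^2$, each of the $K\ge n$ edges of the most probable cell is absent with probability at most $1/(2K)$. So $\pi_\lambda(N\ge n)\ge1/2$ there. By continuity, some intermediate $\lambda_*$ has $\pi_{\lambda_*}(N\ge n)=1/2$.

Apply Lemma 4 to $h=\mathbf 1\{N\ge n\}$. The variance $\mathrm{Var}_eh$ vanishes unless exactly $n-1$ other edges are selected. In that case it is at most the conditional probability of $\omega_e=1$. Hence $\pi_{\lambda_*}[\mathrm{Var}_eh]\le\pi_{\lambda_*}(N=n)$, and

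$$\pi_{\lambda_*}(N=n)\ge\frac1{160\,\Gamma^{14}M^3}.$$

Some grid point has $\lambda/\lambda_*\in[1,1+1/M]$. Moving to it multiplies each unnormalized weight by a number between 1 and 3. The grid has polynomial size, so a trial using an exact draw from $\pi_\lambda$ is accepted with inverse-polynomial probability.

The initial law in Algorithm 1 has density at most $\Gamma^{2M}$ with respect to $\pi_\lambda$. The Gibbs kernel is positive semidefinite. By Lemma 4, polynomially many steps therefore reduce the total variation error below $\delta$ times the acceptance probability. Stopping after polynomially many trials gives total error $O(\delta)$.

**Likelihood.** Put $U(x)=\prod_vm(s_v-T_v(x))$ and $J=1+\lceil4n\log\Gamma\rceil$. Changing one record changes $\log U$ by at most $4\log\Gamma$. Hence $U^{1/J}$ varies by a factor of at most $3$ over all databases.

Let $Z_j$ be the expectation of $U^{j/J}$ under $p_\theta^{\otimes n}$, so that $Z_0=1$ and $Z_J=L(\theta)$. The ratio $Z_{j+1}/Z_j$ is the mean of $U^{1/J}$ under the imputation distribution with $m$ replaced by $m^{j/J}$. This function is again positive and log-concave, with the same ratio bound, so the sampler above applies.

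By Hoeffding's inequality, polynomially many draws estimate each ratio to relative error $O(\delta/J)$, with failure probability $\delta/J$. Multiplying the estimates and rescaling $\delta$ completes the proof. ∎
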